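\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\defi}[1]{\textsf{#1}}

\title[An obstruction to weak approximation by linear algebra]{A Brauer--Manin obstruction on a Calabi--Yau threefold by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hashimoto, Honigs, Lamarche and Vogt found a transcendental Brauer--Manin obstruction to weak approximation on certain Calabi--Yau threefolds attached to linear systems of quadrics in $\pp^4$. Their proof depends on finding a real quadric in the system that contains a real plane, which they do with Stiefel--Whitney classes on a Grassmannian. We prove their theorem in full by writing down the quadric and the plane, after completing a square and diagonalizing a symmetric $4\times4$ matrix.
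\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety $Y/\Q$ with points over every completion satisfies \defi{weak approximation} when $Y(\Q)$ is dense in $Y(\A_\Q)=\prod_vY(\Q_v)$. Each class $\alpha\in\Br(Y)$ confines the rational points to a closed subset $Y(\A_\Q)^\alpha$, so density fails whenever this subset is proper. This is the \defi{Brauer--Manin obstruction}, and it is called \defi{transcendental} when $\alpha$ remains nonzero over $\bar\Q$.

Early transcendental obstructions are due to Harari \cite{Harari} and Wittenberg \cite{Wittenberg}, and Hassett, V\'arilly-Alvarado and Varilly \cite{HVAV} found them on general K3 surfaces. Hashimoto, Honigs, Lamarche and Vogt \cite{HHLV} gave examples among the Calabi--Yau threefolds of Hosono and Takagi \cite{HT1,HT2}. Such a threefold $Y_P$ is built from a regular linear system $P\simeq\pp^4$ of quadrics in $\pp^4$ (Definition~\ref{def:reg}). A point of $Y_P$ is a singular member of $P$ together with a ruling, that is, a connected component of its variety of planes. Every ruling is a conic, and these conics define a class $\alpha_P\in\Br(Y_P)[2]$.

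The purpose of this note is to give a simpler proof of the main theorem of \cite{HHLV}.

\begin{ithm}[{\cite[Theorem 1]{HHLV}}]\label{thm:main}
Let $P$ be a regular $4$-dimensional linear system of quadrics in $\pp^4_\Q$, some real member of which has signature $(+1,+1,+1,+1,0)$ or $(-1,-1,-1,-1,0)$. If $Y_P(\A_\Q)\neq\emptyset$, then
\[\emptyset\neq Y_P(\A_\Q)^{\alpha_P}\subsetneq Y_P(\A_\Q).\]
Consequently weak approximation fails for $Y_P$.
\end{ithm}

As in \cite{HHLV}, we show that $\alpha_P$ takes two values on $Y_P(\rr)$. The given member, which in suitable real coordinates is
\[f=x_0^2+x_1^2+x_2^2+x_3^2,\]
accounts for the nonzero value. The real work is to attain the value zero, which amounts to finding a real plane on a real member of $P$. In \cite[Lemma 2.5]{HHLV}, following an idea of Addington, these planes are viewed as a degeneracy locus of a rank $6$ bundle on a real Grassmannian. The second Stiefel--Whitney class of the bundle is computed by the splitting principle, and the mod $2$ cohomology of the Grassmannian shows that it is nonzero.

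Our observation is that $f$ accounts for the value zero too. Take any real member $g$ of $P$ that misses the vertex of $f$. Then $f$ and $g$ can be diagonalized together, and subtracting the right multiple of $f$ from $g$ leaves
\[(x_4^2-a^2x_0^2)+(c^2x_3^2-b^2x_1^2),\]
on which a real plane is visible. We also obtain the nonzero value straight from the definition of $Y_P$, without the discriminant description of its points or the smooth point criterion of \cite[Section 2.2, Lemma 3.2]{HHLV}. No result of \cite{HHLV} is used. We quote only standard facts and the geometry of Hosono and Takagi on which the statement of the theorem rests.

The linear algebra involved is classical. The closest work we know is the analysis of real pencils with smooth base locus by Hassett, Koll\'ar and Tschinkel \cite[Example 4.1, Section 5.3]{HKT}, which builds on Krasnov's classification \cite{Krasnov}. They record that such a pencil in $\pp^4$, if it has a definite member, has a singular member with real planes, and they determine which rulings are real. Our argument needs no smooth pencil and does not follow signatures along one.

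That the hypotheses can be met is checked in \cite{HHLV} with Magma. We use Bertini's theorem instead.

\begin{icor}[{\cite[Corollary 2]{HHLV}}]\label{cor:general}
A general $4$-dimensional linear system $P$ over $\Q$ through the quadric $x_0^2+x_1^2+x_2^2+x_3^2=0$ is regular, and $Y_P$ has a rational point but does not satisfy weak approximation.
\end{icor}

In Section~\ref{sec:Y} we recall the definitions of $Y_P$ and $\alpha_P$ and construct the two real points. In Section~\ref{sec:obstruction} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:general}. We do not revisit the results of \cite{HHLV} on finite places or on derived equivalence.

\section{The threefold $Y$ and its real points}\label{sec:Y}

\subsection{The variety $Y$ and the class $\alpha$}

Let $W$ be a $5$-dimensional $\Q$-vector space of quadratic forms in $x_0,\dots,x_4$, let $P$ be the associated linear system, and put $W_\rr=W\otimes_\Q\rr$. The symmetric bilinear form of a quadratic form $q$ cuts out a divisor $D_q\subset\pp^4\times\pp^4$.

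\begin{defn}\label{def:reg}
The system $P$ is \defi{regular} if $\bigcap_{0\neq q\in W}D_q$ is smooth and disjoint from the diagonal.
\end{defn}

The second condition says exactly that $P$ has no base point. The definition agrees with that of Hosono and Takagi, by the proof of \cite[Proposition 2.1]{HT1}.

Assume that $P$ is regular. Let $Z$ be the variety of pairs $([q],\Lambda)$, where $[q]\in P$ and $\Lambda\subset\pp^4$ is a plane on which $q$ vanishes. The variety $Y=Y_P$ is defined over $\Q$ by the Stein factorization
\[Z\xrightarrow{\ \rho\ }Y\longrightarrow P\]
of the first projection. In particular, $Y\to P$ is finite. Hosono and Takagi prove that $Y$ is a smooth projective Calabi--Yau threefold and that $\rho$ is a smooth conic bundle whose Brauer class is geometrically nontrivial; see \cite[Proposition 3.11]{HT1} and \cite[Sections 2.3--2.4, Proposition 3.2.1]{HT2}. They work over $\cc$, where all of these properties may be checked.

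By definition, $\alpha=\alpha_P\in\Br(Y)[2]$ is the class of $\rho$. Its value at $y\in Y(\rr)$ is the class of the conic $\rho^{-1}(y)$ in $\Br(\rr)$, and this vanishes exactly when the conic has a real point. Thus
\begin{equation}\label{eq:eval}
\inv_\infty\alpha(y)=
\begin{cases}
0&\text{if } y\in\rho(Z(\rr)),\\
\frac12&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Two real points on $Y$}

For the next two lemmas, suppose that in some system of real coordinates $W_\rr$ contains $f=x_0^2+x_1^2+x_2^2+x_3^2$. Write $e=(0:0:0:0:1)$ for the vertex of this quadric.

\begin{lem}\label{lem:trivial}
The set $Z(\rr)$ is nonempty.
\end{lem}

\begin{proof}
Since $e$ is not a base point, there is a form $g\in W_\rr$ in which $x_4^2$ has coefficient $1$. Complete the square to write $g=(x_4+\ell)^2+h$, where the linear form $\ell$ and the quadratic form $h$ involve only $x_0,\dots,x_3$. Take $x_4+\ell$ as the new $x_4$, and diagonalize $h$ by an orthogonal change of $x_0,\dots,x_3$. Neither step alters the expression for $f$, and now
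\[g=\lambda_0x_0^2+\lambda_1x_1^2+\lambda_2x_2^2+\lambda_3x_3^2+x_4^2,\qquad \lambda_0\le\lambda_1\le\lambda_2\le\lambda_3.\]
The numbers $a=\sqrt{\lambda_2-\lambda_0}$, $b=\sqrt{\lambda_2-\lambda_1}$ and $c=\sqrt{\lambda_3-\lambda_2}$ are real, and
\[g-\lambda_2f=(x_4^2-a^2x_0^2)+(c^2x_3^2-b^2x_1^2).\]
This nonzero element of $W_\rr$ vanishes on the real linear space
\[\{x_4=ax_0,\ cx_3=bx_1\}\subset\pp^4,\]
which has dimension at least $2$ and so contains a real plane.
\end{proof}

\begin{lem}\label{lem:nontrivial}
Let $\Lambda$ be the complex plane $\{x_0=ix_1,\ x_2=ix_3\}$ on the quadric $f=0$. Then the point $y=\rho([f],\Lambda)$ lies in $Y(\rr)$ but not in $\rho(Z(\rr))$.
\end{lem}

\begin{proof}
Let $R_\theta$ rotate the pair of coordinates $(x_1,x_3)$ through the angle $\theta$. This preserves $f$, and the half-turn $R_\pi$ carries $\Lambda$ to its complex conjugate $\bar\Lambda$. The path $\theta\mapsto\rho([f],R_\theta\Lambda)$ stays in the finite fiber of $Y(\cc)$ over $[f]$, so it is constant. Hence $y=\rho([f],\bar\Lambda)=\bar y$, and $y$ is real. A real point of $Z$ above $y$ would give a real plane on $f=0$, but the only real point of this quadric is $e$.
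\end{proof}

\section{The obstruction to weak approximation}\label{sec:obstruction}

\subsection{Background}

We use the following standard properties of the Brauer--Manin pairing \cite[Section 8.2]{Poonen}. For $(y_v)\in Y(\A_\Q)$, only finitely many of the local invariants $\inv_v\alpha(y_v)\in\Q/\zz$ are nonzero. The set
\[Y(\A_\Q)^\alpha=\Bigl\{(y_v)\in Y(\A_\Q):\sum_v\inv_v\alpha(y_v)=0\Bigr\}\]
is closed in $Y(\A_\Q)$ and contains $Y(\Q)$.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $W_\rr$ is closed under negation, so for either signature it contains $f$ in suitable real coordinates. By Lemmas~\ref{lem:trivial} and~\ref{lem:nontrivial} together with \eqref{eq:eval}, the function $\inv_\infty\alpha$ takes both values $0$ and $\frac12$ on $Y(\rr)$.

Take any $(y_v)\in Y(\A_\Q)$. Since $2\alpha=0$, its invariants at the finite places add up to $0$ or $\frac12$. By changing $y_\infty$ alone, we can therefore make the total equal to $0$, and we can also make it equal to $\frac12$. So $Y(\A_\Q)^\alpha$ is neither empty nor all of $Y(\A_\Q)$. As it is closed and contains $Y(\Q)$, weak approximation fails.
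\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
As $q$ runs over all nonzero quadratic forms, the divisors $D_q$ have no common point: given $(x,x')$, take $q=\ell^2$ for a linear form $\ell$ vanishing at neither $x$ nor $x'$. The divisor
\[D_f=\{x_0x_0'+x_1x_1'+x_2x_2'+x_3x_3'=0\}\]
meets the diagonal $\Delta$ in a threefold, and its only singular point is $(e,e)\in\Delta$. Four general divisors $D_q$ thus have no common point on $D_f\cap\Delta$, and by Bertini's theorem they cut $D_f\smallsetminus\Delta$ in a smooth variety. Hence a general $P$ through $[f]$ is regular.

Here Lemma~\ref{lem:nontrivial} applies in the original rational coordinates, so its point $y$ is defined over $\Q(i)\cap\rr=\Q$. In particular $Y(\A_\Q)\neq\emptyset$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rmk}
In \cite[Lemma 2.5]{HHLV} it is shown that $Z(\rr)\neq\emptyset$ with no hypothesis on $P$. Theorem~\ref{thm:main} does not require this, but it too has a short proof. Let $\mu(q)$ be the middle one of the five ordered eigenvalues of a real form $q$. The function $\mu$ is continuous and $\mu(-q)=-\mu(q)$, so it vanishes at some $q$ in the connected set $W_\rr\smallsetminus\{0\}$. This $q$ has at most two eigenvalues of each sign, so
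\[q=(\ell_1^2-\ell_2^2)+(\ell_3^2-\ell_4^2)\]
for real linear forms $\ell_j$, some possibly zero. It vanishes where $\ell_1=\ell_2$ and $\ell_3=\ell_4$, hence on a real plane. The device of moving from $q$ to $-q$ is a classical one for real pencils, associated with Mordell and Swinnerton-Dyer; compare \cite{HB} and \cite{CT}.
\end{rmk}

\end{document}
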